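\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\Tm}{T_{\max}}
\newcommand{\io}{\int_\Omega}
\allowdisplaybreaks

\title{Boundedness in a chemotaxis system with singular sensitivity:
subcritical diffusion in any dimension and linear diffusion in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the fully parabolic chemotaxis system
\[
\begin{cases}
u_t=\nabla\cdot\left((u+a)^{m-1}\nabla u\right)
-\chi\nabla\cdot\left(u\dfrac{\nabla v}{v^k}\right),\\[4pt]
v_t=\Delta v-v+u,
\end{cases}
\]
with $a,\chi,k>0$ and no-flux boundary conditions in a smooth bounded domain
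$\Omega\subset\mathbb R^n$, $n\ge2$, which need not be convex. We show that
all classical solutions are global and bounded whenever
\[
m>m_c:=1+\frac{(1-k)_+(n-2)}{n}.
\]
This range was previously known in full only for the parabolic--elliptic
simplification. We also reach the endpoint $m=m_c$: for small mass if $n\ge3$
and $k<1$, and without any restriction if $n=2$. In particular, the planar
Keller--Segel system with linear diffusion and logarithmic sensitivity has
global bounded classical solutions for every $\chi>0$. The same is proved for
every sensitivity that tends to zero as $v\to\infty$.
\end{abstract}

{\small\noindent\textbf{\textit{Mathematics Subject Classification:}}
35B45, 35K55, 35K59, 35Q92, 92C17}

\section{Introduction}

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain with smooth
boundary. The subject of this paper is the system
\begin{equation}\label{sys}
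\begin{cases}
u_t=\nabla\cdot\left((u+a)^{m-1}\nabla u\right)
-\chi\nabla\cdot\left(u\dfrac{\nabla v}{v^k}\right)
&\text{in }\Omega\times(0,\infty),\\[6pt]
v_t=\Delta v-v+u&\text{in }\Omega\times(0,\infty),
\end{cases}
\end{equation}
with parameters $a,\chi,k>0$ and $m\ge1$. We impose
\begin{equation}\label{bc}
\frac{\partial u}{\partial\nu}=\frac{\partial v}{\partial\nu}=0
\qquad\text{on }\partial\Omega\times(0,\infty),
\end{equation}
and prescribe initial data such that
\begin{equation}\label{ic}
0\le u_0\in C^0(\bar\Omega),\qquad M:=\io u_0>0,\qquad
v_0\in W^{1,\infty}(\Omega),\qquad v_0>0\text{ in }\bar\Omega.
\end{equation}
In this Keller--Segel model \cite{KS70,KS71}, cells of density $u$ move up the
gradient of a signal $v$ that they produce. The factor $v^{-k}$ weakens their
response where the signal is strong. Without this factor, solutions are bounded
for $m>2-\frac2n$ \cite{TW12} and may blow up for smaller $m$ \cite{CS12,HV97}.

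For linear diffusion ($m=1$) and logarithmic sensitivity ($k=1$), solutions are
global and bounded if $\chi<\sqrt{2/n}$ \cite{W11,F15}. This bound was relaxed
in \cite{L16,LeNA}, and to $\chi<4/n$ in convex domains in \cite{AKL21}. For
$n=2$ and arbitrary $\chi$, generalized solutions were constructed in
\cite{LW17}. For $k>1$, boundedness is proved in \cite{MY17} for small $\chi$,
and that paper also points out gaps in earlier proofs for arbitrary $\chi$.

In the plane one expects any sensitivity that vanishes as $v\to\infty$ to
prevent blow-up. Fujie and Senba proved this for an elliptic signal equation
\cite{FS16a}, and Ahn and Hwang \cite{AH26} recently extended their result to
tensor-valued sensitivities and fluid coupling. For a parabolic signal equation
it is known when one of the two time derivatives carries a sufficiently small
coefficient, see \cite{FS16b} (radial solutions) and \cite{FS18}. As far as we
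know, the question has remained open for \eqref{sys} itself, even when $k=1$.

For nonlinear diffusion, the relevant exponent is
\begin{equation}\label{mc}
m_c:=1+\frac{(1-k)_+(n-2)}{n}.
\end{equation}
Wang, Ding and Li \cite{WDL17} proved boundedness for $m>m_c$ when the signal
equation is elliptic. The fully parabolic results of \cite{D18,JY19,CY21}
require a chemotactic flux that is sublinear in $u$, and \cite{RZ24} treats
$n=2$ with $m>\frac32$. The closest work is that of Le \cite{Le26}. It reaches
$m>m_c$ for $n=2$ and, in convex domains, for $k\le\frac12$ and for $k\ge1$
with $n\le4$. The remaining cases are listed there as open. Our first theorem
settles them, removes convexity, and includes the endpoint $m=m_c$ in two
situations.

\begin{theorem}\label{thm1}
Let $\Omega\subset\mathbb R^n$ be a bounded domain with smooth boundary, let
$a,\chi,k>0$, and assume \eqref{ic}. Suppose that
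\begin{align}
&n=2,\quad m\ge1;\quad\text{or}\tag{A}\label{A}\\
&n\ge3,\quad m>m_c;\quad\text{or}\tag{B}\label{B}\\
&n\ge3,\quad k<1,\quad m=m_c,\quad \chi M^{\frac{2(1-k)}{n}}<\varepsilon_*,
\tag{C}\label{C}
\end{align}
where $\varepsilon_*>0$ depends only on $\Omega$, $k$ and $a$. Then
\eqref{sys}--\eqref{bc} has a unique global classical solution with initial
data $(u_0,v_0)$. Its components belong to
$C^0(\bar\Omega\times[0,\infty))\cap C^{2,1}(\bar\Omega\times(0,\infty))$, are
positive for $t>0$, and satisfy
\[
\sup_{t>0}\left\{\|u(\cdot,t)\|_{L^\infty(\Omega)}
+\|v(\cdot,t)\|_{W^{1,\infty}(\Omega)}\right\}<\infty.
\]
\end{theorem}

Two parts of the proof do not rely on power laws. To state what they give,
consider
\begin{equation}\label{gen}
u_t=\nabla\cdot(D(u)\nabla u)-\nabla\cdot(uS(v)\nabla v),\qquad
v_t=\Delta v-v+u,
\end{equation}
where
\begin{equation}\label{H}
D\in C^2([0,\infty)),\quad D(0)>0,\quad D'\ge0,\qquad
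S\in C^2((0,\infty)),\quad\lim_{s\to\infty}S(s)=0.
\end{equation}

\begin{theorem}\label{thm2}
Assume \eqref{ic} and \eqref{H}. The conclusion of Theorem~\ref{thm1} holds for
\eqref{gen} in each of the following cases:
\begin{itemize}
\item[(i)] $n=2$ and $D\equiv1$;
\item[(ii)] $n\ge2$, $S(s)=\chi s^{-k}$ with $\chi>0$ and $k\ge1$, and
$D(s)\to\infty$ as $s\to\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
Table~\ref{tab} sets Theorem~\ref{thm1} against \cite[Theorem 1.1]{Le26}. All
entries, except where small mass is indicated, allow arbitrary $\chi>0$ and
arbitrary data.
\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.4}
\caption{Conditions for boundedness in the fully parabolic system \eqref{sys}.}
\label{tab}
\begin{tabular}{|l|l|l|}
\hline
Parameters&\cite{Le26} ($\Omega$ convex if $n\ge3$)
&Theorem~\ref{thm1} (any $\Omega$)\\ \hline
$n=2$, $k>0$&$m>1$&$m\ge1$\\ \hline
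$n\ge3$, $0<k\le\frac12$&$m>m_c$&$m>m_c$, or $m=m_c$ and small mass\\ \hline
$n\ge3$, $\frac12<k<1$&$m>\frac{3n-2}{2n}$
&$m>m_c$, or $m=m_c$ and small mass\\ \hline
$n\ge3$, $k\ge1$&$m>\max\{1,\frac{3n-2}{2n+2}\}$&$m>1$\\ \hline
\end{tabular}
\end{table}
\end{remark}

\begin{remark}
No rate is required in Theorem~\ref{thm2}. Part (i) covers $S(v)=\chi/v$ for
all $\chi>0$, and also $S(v)=\chi/\ln(e+v)$. The decay of $S$ cannot be
omitted, since a constant $S$ permits blow-up \cite{HV97}. Part (ii) covers,
for instance, $D(u)=\ln(e+u)$.
\end{remark}

\begin{remark}
Let $n\ge3$ and $k<1$. If a fixed mass concentrates at length scale $r$, then
formally $u\sim r^{-n}$ and $v\sim r^{2-n}$, so that $u^{m-1}$ and $v^{1-k}$
balance exactly at $m=m_c$. This suggests that \eqref{B} is optimal, but we do
not prove blow-up for $m<m_c$. We also leave open the endpoint $m=m_c$ for
$n\ge3$ when $k<1$ and the mass is large, or when $k\ge1$ and $\chi$ is large.
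\end{remark}

\textbf{Difficulties and main ideas.}
For nonlinear diffusion, the estimates of \cite{Le26} treat the chemotactic
flux as an error term. We keep it together with the diffusive flux by writing
$u_t=\nabla\cdot(u\nabla z)$ with $z=P(u)-\psi(v)$, where $P'(s)=D(s)/s$ and
$\psi'=S$. Testing with $e^z$ leads to the functional
\[
\io e^{-\psi(v)}\int_0^{u}e^{P(s)}\,ds .
\]
For $m=k=1$ this is a multiple of $\io u^2v^{-\chi}$, one of the weighted
functionals of Winkler \cite{W11}. For $m>1$ it grows exponentially in
$u^{m-1}$. Its unfavorable gradient terms carry a factor $1/D(u)$, so the
concavity of $\psi$ absorbs them wherever $D(u)$ dominates $vS(v)$. No second
derivatives of $v$ remain in the estimate, and hence no convexity is needed.

For $n=2$ and $D\equiv1$ this gain is absent, and we argue in two steps. First
we bound $v$. If $v$ is large at one point, then it is large on a backward
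parabolic cylinder, and on that cylinder the sensitivity is too weak to raise
$v$ much further. The use of local regularity where the signal is large goes
back to \cite{FS16a,FS16b}. We implement it through a localized form of
Hedberg's inequality \cite{H72}.

In the second step we use a functional that is \emph{concave} in $u$. Such
functionals, of the form $\io u^pv^q$ with $p<1$, were used in
\cite{SW11,LW17} to construct generalized solutions. Ours is linear below a
density level $\lambda$, is bounded by the mass, and is monotone in $\lambda$.
We let $\lambda$ grow like $(t_0-t)^{-1}$. If $u$ is concentrated at time
$t_0$, the functional must then increase by a fixed amount per dyadic time
scale, on average. This bounds the number of such scales, and with it an
$L^{1+p}$ norm of $u$.

Section~\ref{S2} collects standard tools, and Section~\ref{S3} reduces both
theorems to a bound for $u$ in $L^{n+1}(\Omega)$. That bound is derived in
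Section~\ref{S4} for linear diffusion in the plane and in Section~\ref{S5} for
nonlinear diffusion. Section~\ref{S6} completes the proofs.

\section{Preliminaries}\label{S2}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. Let $G$ be the Neumann
heat kernel of $\Omega$, and put
\[
\Gamma(x,y,t):=e^{-t}G(x,y,t),\qquad
\Gamma(t)f:=\io\Gamma(\cdot,y,t)f(y)\,dy.
\]
The kernel $\Gamma$ is continuous and positive on
$\bar\Omega\times\bar\Omega\times(0,\infty)$, and
$\io\Gamma(x,y,t)\,dy=e^{-t}$.

\begin{lemma}\label{ker}
There are $c,C>0$, depending only on $\Omega$, such that for
$x,y\in\bar\Omega$ and $t>0$,
\begin{equation}\label{gauss}
\Gamma+t^{\frac12}|\nabla_x\Gamma|+t|\partial_t\Gamma|
\le Ct^{-\frac n2}e^{-\frac t2}e^{-c|x-y|^2/t}.
\end{equation}
Consequently, for $j\in\{0,1\}$ and $1\le q\le r\le\infty$,
\begin{equation}\label{LqLr}
\|\nabla^j\Gamma(t)f\|_r
\le Ct^{-\frac j2-\frac n2(\frac1q-\frac1r)}e^{-\frac t2}\|f\|_q .
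\end{equation}
\end{lemma}

For $t\le1$, \eqref{gauss} is the classical Gaussian estimate \cite{EI70}. For
$t\ge1$, the semigroup property shows that $G$, $\nabla_xG$ and $\partial_tG$
are bounded, which gives \eqref{gauss} again. Young's convolution inequality
then yields \eqref{LqLr}.

In the plane we need the Sobolev and Gagliardo--Nirenberg inequalities in the
following form.

\begin{lemma}\label{GN}
Let $n=2$ and $\alpha\in(0,1)$. There is $C>0$ such that for all
$f\in W^{1,2}(\Omega)$,
\[
\|f\|_2\le C\left(\|\nabla f\|_1+\|f\|_1\right),\qquad
\|f\|_{2/\alpha}\le C\|f\|_{W^{1,2}(\Omega)}^{1-\alpha}\|f\|_2^{\alpha}.
\]
\end{lemma}

For $(x,t)\in\mathbb R^2\times\mathbb R$, let
$Q_\rho(x,t):=B_\rho(x)\times(t-\rho^2,t)$ and
\[
\mathcal Mf(x,t):=\sup_{\rho>0}\rho^{-4}\iint_{Q_\rho(x,t)}|f|.
\]
The next statement is the Hardy--Littlewood theorem for the parabolic metric
\cite[Chapter I]{St93}.

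\begin{lemma}\label{HL}
The operator $\mathcal M$ is bounded on $L^3(\mathbb R^2\times\mathbb R)$.
\end{lemma}

\section{Local existence and basic estimates}\label{S3}

We assume \eqref{ic} and \eqref{H} from now on. Local solvability is standard,
see \cite{A93,TW11} and \cite[Lemma 3.1]{Le26}. The possible singularity of $S$
at zero plays no role in it, because $v\ge e^{-t}\min v_0$.

\begin{lemma}\label{loc}
There are $\Tm\in(0,\infty]$ and a unique classical solution of \eqref{gen},
\eqref{bc} with data $(u_0,v_0)$ such that
$u,v\in C^0(\bar\Omega\times[0,\Tm))\cap C^{2,1}(\bar\Omega\times(0,\Tm))$ and
$u,v>0$ in $\bar\Omega\times(0,\Tm)$. If $\Tm<\infty$, then
$\|u(\cdot,t)\|_\infty+\|v(\cdot,t)\|_{W^{1,\infty}(\Omega)}$ is unbounded on
$(0,\Tm)$.
\end{lemma}

We fix this solution and set $u:=0$ for $t<0$. With
$v^{\rm in}(\cdot,t):=\Gamma(t)v_0$, we then have
\begin{equation}\label{duh}
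v(\cdot,t)=v^{\rm in}(\cdot,t)+\int_0^\infty\Gamma(s)u(\cdot,t-s)\,ds .
\end{equation}
Unless stated otherwise, constants $c,C,c_i>0$ may depend on $\Omega$, $D$, $S$
and the initial data. They never depend on points, times, or the auxiliary
parameters $r,\tau,\lambda,T,A$ introduced below.

\begin{lemma}\label{basic}
There are $\eta\in(0,1]$ and $C>0$ such that for all $t\in(0,\Tm)$,
\begin{gather}
\io u=M,\qquad v\ge\eta,\qquad
\|v^{\rm in}(\cdot,t)\|_{W^{1,\infty}(\Omega)}\le C,\label{b1}\\
\frac12\frac{d}{dt}\io v^2+\io|\nabla v|^2+\io v^2\le M\|v\|_\infty,\label{b2}\\
\|v(\cdot,t)\|_{W^{1,\infty}(\Omega)}
\le C+C\sup_{s\le t}\|u(\cdot,s)\|_{n+1}.\label{b3}
\end{gather}
Moreover, for every $\sigma>1$,
\begin{equation}\label{b4}
\frac{d}{dt}\io u^\sigma+\frac{2(\sigma-1)D(0)}{\sigma}
\io|\nabla u^{\frac\sigma2}|^2
\le\frac{\sigma(\sigma-1)}{2D(0)}\io u^\sigma S(v)^2|\nabla v|^2 .
\end{equation}
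\end{lemma}

\begin{proof}
Mass conservation follows by integration. By \eqref{duh}, we have
$v\ge e^{-2}\min v_0$ for $t\le2$, and
$v\ge M\min_{\bar\Omega\times\bar\Omega\times[1,2]}\Gamma$ for $t\ge2$. This
lower bound is known from \cite{F15,FS18}. Next,
$0\le v^{\rm in}\le\|v_0\|_\infty$ and
\[
\nabla v^{\rm in}(x,t)=\io\nabla_x\Gamma(x,y,t)\,(v_0(y)-v_0(x))\,dy,
\]
which is bounded by \eqref{gauss} since $v_0$ is Lipschitz. Testing the second
equation with $v$ gives \eqref{b2}. Estimate \eqref{b3} follows from
\eqref{duh} and \eqref{LqLr}, because $\frac12+\frac{n}{2(n+1)}<1$. Finally,
\eqref{b4} results from testing the first equation with $u^{\sigma-1}$ and
using $D\ge D(0)$ and Young's inequality.
\end{proof}

\begin{lemma}\label{crit}
If $\sup_{t<\Tm}\|u(\cdot,t)\|_{n+1}<\infty$, then $\Tm=\infty$ and
$\|u(\cdot,t)\|_\infty+\|v(\cdot,t)\|_{W^{1,\infty}(\Omega)}$ is bounded on
$(0,\infty)$.
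\end{lemma}

\begin{proof}
By \eqref{b3}, $v$ is bounded in $W^{1,\infty}(\Omega)$. Since $S$ is bounded
on $[\eta,\infty)$, \eqref{b4} becomes
\[
\frac{d}{dt}\io u^\sigma+D(0)\io|\nabla u^{\frac\sigma2}|^2
\le C\sigma^2\io u^\sigma\qquad\text{for all }\sigma\ge2,
\]
with $C$ independent of $\sigma$. Together with mass conservation, this bounds
$u$ in $L^\infty(\Omega)$ by the Moser--Alikakos iteration \cite{Al79}. Now
apply Lemma~\ref{loc}.
\end{proof}

\section{\texorpdfstring{$L^p$}{Lp} bounds for linear diffusion in dimension
two}\label{S4}

Throughout this section $n=2$ and $D\equiv1$.

\subsection{Boundedness of the signal}

Given $x_0\in\Omega$, $t_0\in(0,\Tm)$ and $r>0$ with $r^2<\min\{1,t_0\}$, we
define
\begin{equation}\label{zeta}
\zeta(x,t):=\left(1-\frac{|x-x_0|}{r}-\frac{t_0-t}{r^2}\right)_+\quad(t\le t_0),
\qquad w:=\zeta^2u .
\end{equation}
We extend $w$ by zero outside $\Omega\times(t_0-r^2,t_0)$. Note that
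$0\le\zeta\le1$, $|\nabla\zeta|\le r^{-1}$ and $|\zeta_t|\le r^{-2}$. We begin
with a localized Hedberg inequality.

\begin{lemma}\label{hed}
In $\Omega\times(t_0-r^2,t_0)$ we have
$\zeta^2|\nabla v|^2\le C\left(\mathcal Mw+r^{-2}\right)$.
\end{lemma}

\begin{proof}
Fix $(x,t)$ with $\zeta_0:=\zeta(x,t)>0$, and let $\rho=\zeta_0\ell$ with
$0<\ell\le r/4$. On $Q_\rho(x,t)$ we have
$\zeta\ge\zeta_0-\frac{\zeta_0}4-\frac{\zeta_0^2}{16}\ge\frac{\zeta_0}2$, and
hence $u\le4\zeta_0^{-2}w$. By \eqref{gauss},
\[
|\nabla_x\Gamma(x,y,s)|\le C\max\{|x-y|,\sqrt s\}^{-3}.
\]
We differentiate \eqref{duh} and split the space-time integral. Summing over
the shells $Q_{2^{-j}\rho}\setminus Q_{2^{-j-1}\rho}$, $j\ge0$, we see that
$Q_\rho(x,t)$ contributes at most $C\zeta_0^{-2}\rho\,\mathcal Mw(x,t)$. Its
complement contributes at most
\[
CM\int_0^\infty\max\{\rho,\sqrt s\}^{-3}\,ds\le\frac C\rho .
\]
In view of \eqref{b1}, it follows that
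$\zeta_0|\nabla v(x,t)|\le C\left(1+\ell\,\mathcal Mw(x,t)+\ell^{-1}\right)$.
Choose $\ell=\min\{r/4,\mathcal Mw(x,t)^{-1/2}\}$.
\end{proof}

This gives a scale-invariant estimate on every cylinder where the sensitivity
is small.

\begin{lemma}\label{eps}
There are $\varepsilon_0\in(0,1]$ and $C>0$ with the following property. If
$|S(v)|\le\varepsilon_0$ in $Q_r(x_0,t_0)\cap(\Omega\times\mathbb R)$, then
$\iint w^3\le Cr^{-2}$.
\end{lemma}

\begin{proof}
Integration by parts and Young's inequality give
\begin{align}
\frac{d}{dt}\io\zeta^6u^2
&=6\io\zeta^5\zeta_tu^2-2\io\left(\zeta^6\nabla u+6\zeta^5u\nabla\zeta\right)
\cdot\left(\nabla u-uS(v)\nabla v\right)\notag\\
&\le-\io\zeta^6|\nabla u|^2+3\varepsilon_0^2\io w^2\zeta^2|\nabla v|^2
+Cr^{-2}\io w^2.\label{e1}
\end{align}
Apply the first inequality of Lemma~\ref{GN} to $\zeta^3u^{3/2}$. Since
$r\le1$, the Cauchy--Schwarz inequality yields
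\begin{equation}\label{e2}
\io w^3\le C\left(\io u^{\frac12}\left(\zeta^3|\nabla u|+r^{-1}w\right)\right)^2
\le CM\left(\io\zeta^6|\nabla u|^2+r^{-2}\io w^2\right).
\end{equation}
We insert \eqref{e2} and Lemma~\ref{hed} into \eqref{e1} and integrate over
$(t_0-r^2,t_0)$. As $\zeta$ vanishes at the initial time of this interval, we
obtain
\[
\iint w^3\le C\varepsilon_0^2\iint w^2\mathcal Mw+Cr^{-2}\iint w^2 .
\]
H\"older's inequality and Lemma~\ref{HL} give
$\iint w^2\mathcal Mw\le C\iint w^3$. Also
$\iint w^2\le(Mr^2)^{1/2}(\iint w^3)^{1/2}$. Therefore
\[
\iint w^3\le c_1\varepsilon_0^2\iint w^3
+c_1r^{-1}\left(\iint w^3\right)^{\frac12},
\]
with $c_1$ independent of $\varepsilon_0\in(0,1]$. The claim follows once
$c_1\varepsilon_0^2\le\frac12$.
\end{proof}

\begin{lemma}\label{vb}
The function $v$ is bounded in $\Omega\times(0,\Tm)$.
\end{lemma}

\begin{proof}
For $\tau\ge0$ let
\[
U_\tau(\cdot,t):=\int_\tau^\infty\Gamma(s)u(\cdot,t-s)\,ds
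=\int_{-\infty}^{t-\tau}\Gamma(t-t')u(\cdot,t')\,dt' .
\]
This is the part of the signal produced before time $t-\tau$. We have
$v=v^{\rm in}+U_0\ge U_\tau$. For $\tau>0$, \eqref{gauss} and mass conservation
give
\[
|\nabla U_\tau|\le C\tau^{-\frac12},\qquad|\partial_tU_\tau|\le C\tau^{-1},
\qquad U_1\le C.
\]
Any two points $x,y\in\Omega$ can be joined in $\Omega$ by a curve of length at
most $C|x-y|$. Hence there is $c_1>0$ such that $U_1\le c_1$ and, for all
$x_0,t_0,r$ as in \eqref{zeta},
\begin{equation}\label{osc}
|U_{r^2}-U_{r^2}(x_0,t_0)|\le c_1
\qquad\text{in }Q_r(x_0,t_0)\cap(\Omega\times\mathbb R).
\end{equation}
Using \eqref{H}, fix $L>c_1$ such that $|S|\le\varepsilon_0$ on
$[L-c_1,\infty)$.

It suffices to bound $U_0(x_0,t_0)$ at points where it exceeds $L$. The map
$\tau\mapsto U_\tau(x_0,t_0)$ is continuous, vanishes at $\tau=t_0$, and is
smaller than $L$ at $\tau=1$. So there is $r>0$ with $r^2<\min\{1,t_0\}$ and
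$U_{r^2}(x_0,t_0)=L$. By \eqref{osc}, $v\ge L-c_1$ in
$Q_r(x_0,t_0)\cap(\Omega\times\mathbb R)$, so that Lemma~\ref{eps} applies.
Now
\[
U_0(x_0,t_0)=L+\int_0^{r^2}\!\!\io\Gamma(x_0,y,s)\,u(y,t_0-s)\,dy\,ds,
\]
and $\Gamma(x_0,y,s)\le C\max\{|x_0-y|,\sqrt s\}^{-2}$. On $Q_{r/4}(x_0,t_0)$
we have $u\le4w$, and the kernel has $L^{3/2}$ norm at most $Cr^{2/3}$ there.
Outside this cylinder the kernel is at most $Cr^{-2}$. Thus
\[
U_0(x_0,t_0)\le L+Cr^{\frac23}\left(\iint w^3\right)^{\frac13}
+Cr^{-2}\cdot Mr^2\le L+C.\qedhere
\]
\end{proof}

\subsection{Boundedness of the density}

By Lemma~\ref{vb}, the numbers
\[
\gamma:=\tfrac18e^{-\sup v},\qquad K:=\sup_{s\ge\eta}|S(s)|,\qquad
p:=\frac{\gamma}{2(1+K^2)}\in\left(0,\tfrac1{16}\right)
\]
are well defined. We put
\[
q:=1+p,\qquad\alpha:=\frac pq=1-\frac1q,\qquad\kappa:=\frac{p-\alpha}2>0,
\]
and, for $\tau\in(0,1]$,
\[
E(t):=\io u^q,\qquad W(t):=\|\nabla v(\cdot,t)\|_{2q},\qquad
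H_\tau(t):=\kappa\tau^{-\kappa}\int_0^\tau s^{\kappa-1}E(t-s)\,ds .
\]
Here $E(t)=0$ for $t<0$, and $H_\tau(t)$ is a weighted average of $E$ over
$(t-\tau,t)$.

\begin{lemma}\label{W}
For all $t\in(0,\Tm)$ and $\tau\in(0,1]$,
\begin{equation}\label{W1}
W(t)^2\le C\tau^{-\alpha}\left(1+\tau^pH_\tau(t)\right).
\end{equation}
Moreover, for each $\sigma>1$ there are $c_\sigma,C_\sigma>0$ such that
\begin{equation}\label{W2}
\frac{d}{dt}\io u^\sigma+c_\sigma\io|\nabla u^{\frac\sigma2}|^2
\le C_\sigma\left(1+W^{\frac2\alpha}\right)\io u^\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Define $\ell\in(1,q)$ by $\frac1\ell=1-\frac p2$. Interpolation gives
$\|u\|_\ell\le M^{1-q/2}E^{1/2}$. In \eqref{duh} we use \eqref{LqLr} from
$L^\ell$ to $L^{2q}$ for $s<\tau$, and from $L^1$ to $L^{2q}$ for $s>\tau$.
Since $\frac1{2q}=\frac{1-\alpha}2$, this yields
\[
W(t)\le C+C\int_0^\tau s^{\kappa-1}E(t-s)^{\frac12}\,ds
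+C\int_\tau^\infty s^{-1-\frac\alpha2}\,ds
\le C\tau^\kappa H_\tau(t)^{\frac12}+C\tau^{-\frac\alpha2}.
\]
As $2\kappa=p-\alpha$, we obtain \eqref{W1}. Next let $f=u^{\sigma/2}$. By
Lemma~\ref{GN} and Young's inequality, for each $\varepsilon>0$,
\[
\io f^2|\nabla v|^2\le W^2\|f\|_{2/\alpha}^2
\le\varepsilon\|f\|_{W^{1,2}(\Omega)}^2+C_\varepsilon W^{\frac2\alpha}\|f\|_2^2.
\]
Inserting this into \eqref{b4} proves \eqref{W2}.
\end{proof}

These estimates limit the speed at which $E$ can grow.

\begin{lemma}\label{pers}
There is $\theta\in(0,1)$ with the following property. If $\tau\in(0,1]$,
$0<t_1<t_1+\theta\tau<\Tm$ and $E(t_1)+H_\tau(t_1)\le\tau^{-p}$, then
$E(t_1+\theta\tau)\le2\tau^{-p}$.
\end{lemma}

\begin{proof}
Suppose that $E\le2\tau^{-p}$ on $[t_1,t]$. In the integral defining
$H_\tau(t)$, the part with $s\le t-t_1$ is at most $2\tau^{-p}$. The remaining
part is at most $H_\tau(t_1)$, because $s^{\kappa-1}$ is decreasing. Thus
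$H_\tau(t)\le3\tau^{-p}$, and \eqref{W1} gives $W(t)^{2/\alpha}\le C/\tau$. By
\eqref{W2} with $\sigma=q$, we therefore have $E'\le c_1E/\tau$ as long as
$E\le2\tau^{-p}$. By continuity, any $\theta\in(0,1)$ with $e^{c_1\theta}<2$
has the stated property.
\end{proof}

We now introduce the concave functional. For $\xi\ge0$ and $s>0$ let
\[
h(\xi):=(1+\xi)^p+(1+\xi)^{-p}-2,\qquad
\Phi(\xi,s):=(1+\xi)^p-1+\tfrac18(1-e^{-s})\,h(\xi),
\]
and for $\lambda\ge1$ set
\[
J(\lambda,t):=\lambda\io\Phi\left(\frac u\lambda,v\right).
\]

\begin{lemma}\label{mono}
For all $\lambda\ge1$ and $t\in(0,\Tm)$ we have $0\le J\le M$,
$\partial_\lambda J\ge0$ and
\begin{equation}\label{m1}
\partial_tJ\ge\gamma\lambda^{1-p}E
-C\lambda\io\min\left\{1,\frac u\lambda\right\}|\nabla v|^2-2M\lambda .
\end{equation}
In particular,
\begin{equation}\label{m2}
\partial_tJ\ge\gamma\lambda^{1-p}E-C\lambda^{1-\alpha}W^2-2M\lambda
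\qquad\text{and}\qquad\int_{t-1}^tE\le C .
\end{equation}
\end{lemma}

\begin{proof}
Write $\varrho=1+\xi$. Direct differentiation shows that $h'(0)=0$ and
\[
\max\{0,\varrho^p-2\}\le h\le\varrho^p-1\le p\xi,\qquad
0\le h'\le p\varrho^{p-1},\qquad|h''|\le2p\varrho^{p-2}.
\]
We evaluate $\Phi$ and its derivatives at $(\xi,v)$, and denote derivatives in
the second variable by the subscript $v$. With $\mathcal A:=-\Phi_{\xi\xi}$,
the bounds above give
\begin{equation}\label{m3}
\tfrac p4\varrho^{p-2}\le\mathcal A\le2p\varrho^{p-2},\qquad
0\le\Phi_{\xi v}\le\tfrac18h',\qquad
-\Phi_{vv}=\Phi_v=\tfrac18e^{-v}h\ge\gamma h .
\end{equation}
Since $0\le\Phi\le2p\xi\le\xi$, we have $0\le J\le M$. Since $\Phi$ is concave
in $\xi$ and vanishes at $\xi=0$, we have
$\partial_\lambda J=\io(\Phi-\xi\Phi_\xi)\ge0$, where now $\xi=u/\lambda$.

Using both equations and integrating by parts, we find
\[
\partial_tJ=\lambda\io\mathcal Q+\lambda\io\Phi_v\,(u-v),
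\]
where, with $S=S(v)$,
\[
\mathcal Q=\mathcal A|\nabla\xi|^2
-(2\Phi_{\xi v}+\xi S\mathcal A)\nabla\xi\cdot\nabla v
+(\xi S\Phi_{\xi v}-\Phi_{vv})|\nabla v|^2 .
\]
Completing the square in $\nabla\xi$ gives
\[
\mathcal Q\ge(\gamma h-\mathcal R)|\nabla v|^2,\qquad
\mathcal R:=\frac{\Phi_{\xi v}^2}{\mathcal A}+\frac{K^2\xi^2\mathcal A}4 .
\]
By \eqref{m3} and the choice of $p$,
\[
\mathcal R\le\left(\frac p{16}+\frac{pK^2}2\right)\varrho^p
\le\frac\gamma2\varrho^p .
\]
If $\varrho^p\ge4$, then $h\ge\frac12\varrho^p$, and so $\mathcal Q\ge0$. On
the bounded range $\varrho^p\le4$ we have $\mathcal A\ge c$ and $h'\le2p\xi$,
so that $\mathcal R\le C\xi^2\le C\min\{1,\xi\}$. In both cases
$\mathcal Q\ge-C\min\{1,\xi\}|\nabla v|^2$.

Furthermore, $\Phi_v\ge\gamma(\xi^p-2)$ and $v\Phi_v\le h\le\xi$. Hence
\[
\lambda\io\Phi_v\,(u-v)\ge\gamma\lambda^{1-p}E-2\gamma\lambda M-M
\ge\gamma\lambda^{1-p}E-2M\lambda .
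\]
This proves \eqref{m1}.

The first part of \eqref{m2} follows from H\"older's inequality, because
$\|\min\{1,u/\lambda\}\|_{1/\alpha}\le(M/\lambda)^\alpha$. For the second part,
integrate \eqref{m1} with $\lambda=1$ over $((t-1)_+,t)$. The integral of
$|\nabla v|^2$ over this time interval is bounded by \eqref{b2} and
Lemma~\ref{vb}.
\end{proof}

The main estimate of this section compares Lemmas~\ref{pers} and \ref{mono}
over a range of time scales. It rests on the strict inequality $\alpha<p$.

\begin{lemma}\label{Eb}
The function $E$ is bounded on $(0,\Tm)$.
\end{lemma}

\begin{proof}
Let $t_*:=\min\{1,\Tm/2\}$, and let $\delta\in(0,t_*]$ be a number to be fixed
below. Until then, all constants are independent of $\delta$. Since $E$ is
bounded on $[0,t_*]$, we consider $t_0\in(t_*,\Tm)$ and define $\tau_0>0$ by
$E(t_0)=3\tau_0^{-p}$. We have to bound $\tau_0$ from below, so we may assume
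that $\tau_0<\delta$. Put
\[
\tau(t):=\frac{t_0-t}\theta,\qquad
I=[t_1,t_2]:=[t_0-\theta\delta,\,t_0-\theta\tau_0]\subset(0,t_0).
\]
Then $\tau_0\le\tau(t)\le\delta$ on $I$. We compare the three quantities
\[
X:=\int_I\frac{dt}{\tau(t)}=\theta\ln\frac\delta{\tau_0},\qquad
Y:=\int_I\tau(t)^{p-1}E(t)\,dt,\qquad
Z:=\int_I\tau(t)^{p-1}H_{\tau(t)}(t)\,dt .
\]

\emph{Step 1.} For $t\in I$ we have $t+\theta\tau(t)=t_0$ and
$E(t_0)>2\tau(t)^{-p}$. Lemma~\ref{pers} therefore forces
$E(t)+H_{\tau(t)}(t)>\tau(t)^{-p}$. Consequently,
\begin{equation}\label{s1}
X\le Y+Z .
\end{equation}

\emph{Step 2.} By definition,
\[
Z=\kappa\int_I\tau(t)^{p-1-\kappa}\int_{t-\tau(t)}^t(t-t')^{\kappa-1}E(t')
\,dt'\,dt .
\]
In the domain of integration we have $t_1-\delta<t'<t_2$ and
\[
0<t-t'\le\tau(t)\le\tau(t')\le(1+\theta^{-1})\,\tau(t).
\]
So we may replace $\tau(t)^{p-1-\kappa}$ by $C\tau(t')^{p-1-\kappa}$ and then
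integrate in $t$ over $(t',t'+\tau(t'))$. This gives
\begin{equation}\label{s2}
Z\le C\int_{t_1-\delta}^{t_2}\tau(t')^{p-1}E(t')\,dt'\le c_1Y+c_1\delta^{p-1}.
\end{equation}
In the last step we used $\tau(t')\ge\delta$ for $t'\le t_1$ and the second
part of \eqref{m2}.

\emph{Step 3.} The function $\lambda(t):=\delta/\tau(t)$ is increasing and at
least $1$ on $I$. By Lemma~\ref{mono} and \eqref{W1}, with $\tau=\tau(t)$,
\begin{align*}
\frac{d}{dt}J(\lambda(t),t)
&\ge\gamma\lambda^{1-p}E-C\lambda^{1-\alpha}W^2-2M\lambda\\
&\ge\gamma\delta^{1-p}\tau^{p-1}E
-c_2\delta^{1-\alpha}\left(\tau^{-1}+\tau^{p-1}H_\tau\right).
\end{align*}
We integrate over $I$ and use $0\le J\le M$, \eqref{s1} and \eqref{s2}:
\[
\gamma\delta^{1-p}Y\le M+c_2\delta^{1-\alpha}(X+Z)
\le M+c_2(1+2c_1)\delta^{1-\alpha}Y+2c_1c_2\delta^{p-\alpha}.
\]
Since $p>\alpha$, we can fix $\delta\in(0,t_*]$, independently of $t_0$, such
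that $c_2(1+2c_1)\delta^{p-\alpha}\le\gamma/2$. Then $Y$ is bounded
independently of $t_0$. By \eqref{s2} and \eqref{s1}, so is
$X=\theta\ln(\delta/\tau_0)$. This is the required lower bound for $\tau_0$.
\end{proof}

\begin{lemma}\label{L3}
We have $\sup_{t<\Tm}\|u(\cdot,t)\|_3<\infty$.
\end{lemma}

\begin{proof}
Lemma~\ref{Eb} and \eqref{W1} with $\tau=1$ show that $W$ is bounded. The first
inequality of Lemma~\ref{GN}, applied to $u^2$, gives
$\io u^4\le CM\left(\io|\nabla u^{3/2}|^2+\io u^3\right)$. Hence \eqref{W2}
with $\sigma=3$ implies
\[
\frac{d}{dt}\io u^3+c\io u^4\le C\io u^3 .
\]
By Young's inequality, $\frac{d}{dt}\io u^3+\io u^3\le C$, and the claim
follows.
\end{proof}

\section{\texorpdfstring{$L^p$}{Lp} bounds for nonlinear diffusion in any
dimension}\label{S5}

In this section $n\ge2$ and $S(s)=\chi s^{-k}$. Subsection~\ref{5.1} applies to
every $D$ satisfying \eqref{H}. Subsections~\ref{5.2} and \ref{5.3} then treat
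$k\ge1$ and $k<1$.

\subsection{An exponential functional}\label{5.1}

We define
\[
P(s):=\int_1^s\frac{D(\xi)}\xi\,d\xi,\qquad
\Theta(s):=\int_0^se^{P(\xi)}\,d\xi,\qquad
\Lambda(s):=\int_0^s\frac{e^{P(\xi)}}{D(\xi)}\,d\xi,
\]
and
\[
\psi(s):=\int_\eta^sS(\xi)\,d\xi,\qquad
F:=\Theta(u)e^{-\psi(v)},\qquad c_D:=2+\frac1{D(0)} .
\]
Note that $e^{P(s)}\le1$ for $s\le1$, and that $\psi(v)\ge0$.

\begin{lemma}\label{F}
For all $t\in(0,\Tm)$,
\begin{equation}\label{F1}
\frac{d}{dt}\io F\le\io\left(S'(v)\Theta(u)+c_DS(v)^2\Lambda(u)\right)
e^{-\psi(v)}|\nabla v|^2+\io S(v)F\,(v-u).
\end{equation}
\end{lemma}

\begin{proof}
Let $z:=P(u)-\psi(v)$, and abbreviate $D=D(u)$ and $S=S(v)$. Then
\[
u_t=\nabla\cdot(u\nabla z),\qquad\nabla u=\frac uD(\nabla z+S\nabla v),\qquad
F_t=e^zu_t-SFv_t .
\]
Integration by parts gives
\[
\frac{d}{dt}\io F=-\io ue^z|\nabla z|^2+\io\nabla(SF)\cdot\nabla v
+\io SF\,(v-u).
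\]
Here
\[
\nabla(SF)=\frac{uS}De^z\nabla z
+\left(S'F+S^2\left(\frac uDe^z-F\right)\right)\nabla v .
\]
By Young's inequality,
\[
-ue^z|\nabla z|^2+\frac{uS}De^z\nabla z\cdot\nabla v
\le\frac{uS^2}{4D^2}e^z|\nabla v|^2 .
\]
It therefore remains to show that
\begin{equation}\label{F2}
\frac{se^{P(s)}}{D(s)}-\Theta(s)+\frac{se^{P(s)}}{4D(s)^2}\le c_D\Lambda(s)
\qquad\text{for all }s>0 .
\end{equation}
Since $D'\ge0$, we have
\[
\left(\frac{se^P}{D}-\Theta\right)'=\left(\frac sD\right)'e^P\le\frac{e^P}D .
\]
Integrating from $0$, we get $se^P/D\le\Theta+\Lambda$. The monotonicity of $D$
also gives $\Theta/D\le\Lambda$, and hence
$se^P/D^2\le(1+1/D(0))\Lambda$. These two bounds imply \eqref{F2}.
\end{proof}

For $T\in(0,\Tm)$ we write
\[
V=V(T):=\max\Big\{1,\max_{\bar\Omega\times[0,T]}v\Big\}.
\]
The next lemma shows that $u$ can exceed a level determined by $V$ only on a
very small set.

\begin{lemma}\label{tail}
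There is $C>0$ with the following property. If $T\in(0,\Tm)$ and $A>0$ satisfy
\begin{equation}\label{Acond}
A\ge\max\{2V,\|u_0\|_\infty\}\qquad\text{and}\qquad
kD(A)\ge c_D\chi\max_{\eta\le s\le V}s^{1-k},
\end{equation}
then
\begin{equation}\label{tail1}
\int_{\{u(\cdot,t)\ge2A\}}\left(\frac{u(\cdot,t)}{2A}\right)^{D(A)}
\le CV^{k+1}e^{\psi(V)}\qquad\text{for all }t\in[0,T].
\end{equation}
\end{lemma}

\begin{proof}
Splitting the integral that defines $\Lambda$ at $A$, we see that
\[
\Lambda(u)\le\frac{\Theta(A)}{D(0)}+\frac{\Theta(u)}{D(A)} .
\]
By \eqref{Acond},
\[
S'(v)+\frac{c_DS(v)^2}{D(A)}
=\frac{S(v)}v\left(-k+\frac{c_D\chi v^{1-k}}{D(A)}\right)\le0 .
\]
So the first integral in \eqref{F1} is at most $c_1\Theta(A)\io|\nabla v|^2$,
where $c_1:=c_D\chi^2\eta^{-2k}/D(0)$.

In the second integral we write $v-u=-v+(2v-u)$. We have $2v-u\le0$ where
$u\ge A$, and $F\le\Theta(A)$ where $u<A$. Moreover,
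$vS(v)\ge\mu:=\min\{1,\chi\eta\}V^{-k}$. Thus
\[
S(v)F\,(v-u)\le-\mu F+2\chi\eta^{-k}V\Theta(A).
\]
Combining these estimates with \eqref{b2} and $\mu\le1$, we find that
\[
\mathcal E(t):=\io F+\frac{c_1}2\Theta(A)\io v^2
\]
satisfies $\mathcal E'+\mu\mathcal E\le CV\Theta(A)$ on $(0,T)$. Since
$u_0\le A$, we also have $\mathcal E(0)\le C\Theta(A)$. Hence
$\mathcal E\le CV^{k+1}\Theta(A)$, and so
\begin{equation}\label{tail2}
\io\Theta(u)\le CV^{k+1}e^{\psi(V)}\Theta(A)\qquad\text{on }[0,T].
\end{equation}
For $s\ge2A$ we have $P(s/2)-P(A)\ge D(A)\ln\frac s{2A}$. As $P$ is increasing,
\[
\Theta(s)\ge\frac s2e^{P(s/2)}\ge Ae^{P(A)}\left(\frac s{2A}\right)^{D(A)}
\ge\Theta(A)\left(\frac s{2A}\right)^{D(A)}.
\]
Inserting this into \eqref{tail2} proves \eqref{tail1}.
\end{proof}

\subsection{The case \texorpdfstring{$k\ge1$}{k>=1}}\label{5.2}

\begin{lemma}\label{k>1}
If $k\ge1$ and $D(s)\to\infty$ as $s\to\infty$, then
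$\sup_{t<\Tm}\|u(\cdot,t)\|_{n+1}<\infty$.
\end{lemma}

\begin{proof}
For $s\ge\eta$ we have $S(s)\le\chi\eta^{1-k}/s$. So the right-hand side of
\eqref{tail1} is at most $CV^N$ with $N:=k+1+\chi\eta^{1-k}$. Fix $\sigma>n+1$
so large that
\[
\beta:=\frac n{n+1}\cdot\frac{\sigma+N}{\sigma-1}<1 .
\]
Then fix $A_0\ge\|u_0\|_\infty$ such that
$D(A_0)\ge\max\{\sigma,\,c_D\chi\eta^{1-k}/k\}$. For every $T\in(0,\Tm)$, the
level $A:=A_0+2V$ satisfies \eqref{Acond} and $D(A)\ge\sigma$. By
Lemma~\ref{tail},
\[
\io u^\sigma\le(2A)^\sigma\left(|\Omega|+CV^N\right)\le CV^{\sigma+N}
\qquad\text{on }[0,T].
\]
Interpolation with the mass gives
\[
\|u\|_{n+1}\le C\left(\io u^\sigma\right)^{\frac{n}{(n+1)(\sigma-1)}}
\le CV^\beta\qquad\text{on }[0,T].
\]
Now \eqref{b3} yields $V\le C+CV^\beta$. Since $\beta<1$, $V$ is bounded
independently of $T$, and hence so is $\|u\|_{n+1}$.
\end{proof}

\subsection{The case \texorpdfstring{$0<k<1$}{0<k<1}}\label{5.3}

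\begin{lemma}\label{k<1}
Let $k\in(0,1)$ and $D(s)=(s+a)^{m-1}$. If $m>m_c$, or if \eqref{C} holds with
a suitable $\varepsilon_*=\varepsilon_*(\Omega,k,a)>0$, then
$\sup_{t<\Tm}\|u(\cdot,t)\|_{n+1}<\infty$.
\end{lemma}

\begin{proof}
In both cases $m>1$. Put
\[
\omega:=\frac{1-k}{m-1},\qquad
b:=\max\left\{\frac{c_D}k,\frac2{1-k}\right\},\qquad
A_0:=\|u_0\|_\infty+(n+1)^{\frac1{m-1}} .
\]
Given $T\in(0,\Tm)$, let
\[
A:=A_0+2V+(b\chi)^{\frac1{m-1}}V^\omega,\qquad R:=2eA .
\]
Then $D(A)\ge A^{m-1}\ge\max\{n+1,\,b\chi V^{1-k}\}$. In particular,
\eqref{Acond} holds and
\[
\psi(V)\le\frac{\chi V^{1-k}}{1-k}\le\frac{D(A)}2 .
\]
Where $u\ge R$, we have
$(\frac u{2A})^{D(A)}\ge e^{D(A)-n-1}(\frac u{2A})^{n+1}$. Since $V\le A$,
Lemma~\ref{tail} gives
\begin{equation}\label{high}
\int_{\{u\ge R\}}u^{n+1}\le CA^{n+1}V^{k+1}e^{-\frac12D(A)}
\le CA^{n+k+2}e^{-\frac12A^{m-1}}\le C\qquad\text{on }[0,T].
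\end{equation}
It thus suffices to bound $V$, and with it $R$, independently of $T$.

In \eqref{duh} we split $u=u\mathbf 1_{\{u\ge R\}}+u\mathbf 1_{\{u<R\}}$. By
\eqref{high} and \eqref{LqLr}, the first part contributes a bounded amount to
$v$. The second part is at most $R$ and has mass at most $M$. Therefore
\begin{equation}\label{Vb}
V\le C+\int_0^\infty\min\left\{R,\,C_\Omega Ms^{-\frac n2}\right\}
e^{-\frac s2}\,ds,
\end{equation}
where $C_\Omega$ denotes constants depending only on $\Omega$.

If $n=2$, then \eqref{Vb} gives $V\le C+C\ln R\le C+C\ln V$, so that $V$ is
bounded.

If $n\ge3$, we split the integral at $s=(M/R)^{2/n}$ and see that it is at most
$C_\Omega M^{2/n}R^{(n-2)/n}$. By the definition of $R$ and the subadditivity
of $s\mapsto s^{(n-2)/n}$,
\begin{equation}\label{Vb2}
V\le C+CV^{\frac{n-2}n}
+C_\Omega M^{\frac2n}(b\chi)^{\frac{n-2}{n(m-1)}}V^{\frac{\omega(n-2)}n}.
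\end{equation}
For $m>m_c$ we have $\omega(n-2)/n<1$, and \eqref{Vb2} bounds $V$. For $m=m_c$
the last term of \eqref{Vb2} equals
\[
C_\Omega\left(b\chi M^{\frac{2(1-k)}n}\right)^{\frac1{1-k}}V .
\]
It can be absorbed into the left-hand side if
$\chi M^{2(1-k)/n}<\varepsilon_*:=C_\Omega^{k-1}/b$. Because
$c_D=2+a^{1-m_c}$, this threshold depends only on $\Omega$, $k$ and $a$.
\end{proof}

\section{Proof of the main results}\label{S6}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $(u,v)$ be the solution from Lemma~\ref{loc}. Its first component is
bounded in $L^{n+1}(\Omega)$, by Lemma~\ref{L3} in case (i) and by
Lemma~\ref{k>1} in case (ii). Lemma~\ref{crit} then shows that the solution is
global and bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The functions $D(s)=(s+a)^{m-1}$ and $S(s)=\chi s^{-k}$ satisfy \eqref{H}. If
$m=1$, then we are in case \eqref{A}, and Theorem~\ref{thm2}(i) applies. If
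$m>1$ and $k\ge1$, then Theorem~\ref{thm2}(ii) applies. In all remaining cases
$k<1$, and either $m>m_c$ or \eqref{C} holds; recall that $m_c=1$ when $n=2$.
The assertion then follows from Lemmas~\ref{k<1} and \ref{crit}.
\end{proof}

\end{document}
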